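\documentclass[a4paper]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\en}{en}

\begin{document}

\title{\textbf{Geodesic Trees and Semilinear Elliptic Systems\\ in Critical Dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To every scale invariant polynomial system $(-\Delta)^m u=\Psi(u)$ in dimension $2m$ we attach an affine connection on the target. In terms of its geodesics we give a necessary and sufficient condition for the small energy decay estimate, which implies smoothness, and another one for the weak compactness of approximate solutions. No variational, antisymmetric or divergence structure is assumed. At the opposite extreme, nowhere continuous solutions are weakly dense. As an application, weakly $m$-harmonic almost complex structures in dimension $2m$ are smooth for all $m$.
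\end{abstract}

\section{Introduction}
Let $m\ge1$ and $n=2m$. For $W^{m,2}$ maps $u$ from a domain of $\R^n$ to $\R^K$ we study the operator
\begin{equation}\label{sys}
\N(u)=(-\Delta)^m u-\Psi(u),\qquad \Psi(u)=\sum_{|\alpha|\le m-1}\partial^\alpha\Psi_\alpha(u),
\end{equation}
where $\Psi_\alpha(u)$ is a finite sum of multilinear expressions
\[
c(u)(\partial^{\beta_1}u,\dots,\partial^{\beta_k}u),\qquad k\ge2,\quad 1\le|\beta_i|\le m,\quad |\alpha|+\textstyle\sum_i|\beta_i|=n .
\]
The coefficients $c$ are smooth, and bounded together with their derivatives. By the Leibniz rule, any product of two or more derivatives of $u$ of total order $n$, with such a coefficient, has this form. Write the terms with $\alpha=0$ and $k=2$ as
\[
q(u)[\nabla^m u,\nabla^m u]=\sum_{|\beta|=|\gamma|=m}q_{\beta\gamma}(u)(\partial^\beta u,\partial^\gamma u),
\]
with $q(u)$ a symmetric bilinear map, and average over the unit sphere:
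\begin{equation}\label{Gamma}
\Gamma_p(F)=\frac1{|S^{n-1}|}\int_{S^{n-1}}\sum_{\beta,\gamma}q_{\beta\gamma}(p)(F,F)\,\xi^{\beta+\gamma}\,d\xi,\qquad p,F\in\R^K .
\end{equation}
We regard $\Gamma$ as a connection on $\R^K$. Its \emph{geodesics} are the solutions of $\gamma''+\Gamma_\gamma(\gamma')=0$. We call $\Gamma$ \emph{periodic} if it is invariant under a lattice of translations; this includes constant $\Gamma$.

\begin{definition}
(1) A geodesic tree $\T$ is a finite rooted tree with one initial edge and a geodesic $\gamma_e:[0,T_e]\to\R^K$, $T_e\ge0$, on each edge. If $e$ has children $e_1,\dots,e_k$, we require $\gamma_{e_i}(0)=\gamma_e(T_e)$ and $\sum_i\gamma_{e_i}'(0)=\gamma_e'(T_e)$. The tree starts from the initial position and velocity $(p,F)$ of its initial edge. Its output and energy are
\[
\out(\T)=\sum_{e\ \mathrm{terminal}}|\gamma_e'(T_e)|,\qquad \en(\T)=\sum_e\int_0^{T_e}|\gamma_e'|^2 .
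\]
(2) Let $\delta\geq 0$. A $\delta$-Lyapunov norm is a function $V(p,F)$, convex and positively $1$-homogeneous in $F$, such that $|F|\le V(p,F)\le\Lambda|F|$ for some $\Lambda$, and $V(\gamma(t),\gamma'(t))+\delta\int_0^t|\gamma'|^2$ is nondecreasing along every geodesic. For $\delta=0$ we say Lyapunov norm. Neither symmetry in $F$ nor continuity in $p$ is required.
\end{definition}

We use two scale invariant quantities,
\[
E(u,r)=\sum_{j=1}^m\|\nabla^ju\|_{L^{n/j}(B_r)},\qquad D(u,r)=\sum_{j=1}^m\|\nabla^ju\|_{L^{n/j,\infty}(B_r)} .
\]
The system has the \emph{decay property} if there are $\eps_0,C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{decay}
D(u,\theta)\le\tfrac12D(u,1)+C\big(\|\tau\|_{L^1}+\|h\|_{H^{-m}}\big)
\end{equation}
whenever $E(u,1)\le\eps_0$ and $\N(u)=\tau+h$ in $B_1$. It has the \emph{compactness property} if $\N(u)=0$ whenever $u_k\rightharpoonup u$ in $W^{m,2}$ and $\N(u_k)\to0$ in $L^1+H^{-m}$ on a ball. Our main results hold for every $m$.

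\begin{itemize}
\item \textbf{Theorem \ref{thm:decay}}: The decay property holds if and only if $\Gamma$ has a Lyapunov norm. In that case all weak solutions of $\N(u)=0$ are smooth.
\item \textbf{Theorem \ref{thm:compact}}: For periodic $\Gamma$, the compactness property holds if and only if $\Gamma$ has a $\delta$-Lyapunov norm for every $\delta>0$.
\item \textbf{Theorem \ref{thm:wild}}: If $\Gamma$ is periodic and trees of arbitrarily small output start from every $(p,F)$, then every smooth map is a weak limit of nowhere continuous weak solutions.
\item \textbf{Theorem \ref{thm:J}}: Weakly $m$-harmonic almost complex structures on $(M^{2m},g)$ are smooth.
\end{itemize}

Systems of this type can have singular solutions \cite{Frehse,HJ0,Pet}, and the known regularity theorems each start from a particular structure. After H\'elein's theorem \cite{Helein}, biharmonic and polyharmonic maps were treated in \cite{CWY,Wang,GS,GSZ}. Rivi\`ere \cite{Riviere} showed that an antisymmetric potential suffices when $m=1$; see \cite{dLG,GX} for higher orders, and \cite{Zhu,DR,DF} for planar results without antisymmetry. For weak compactness see \cite{Bethuel,Riviere,GSZ}. Our starting point is the paper of He and Jiang \cite{HJ}. They proved a decay estimate for systems with a ``good divergence form'', and found such a form for $m$-harmonic almost complex structures when $m\le3$. We ask which structure is actually needed. The answer depends only on $\Gamma$.

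Here are some examples.
\begin{enumerate}
\item If $\Gamma_p(F)\cdot F=0$, then $V=|F|$ is a Lyapunov norm. This covers antisymmetric and divergence structures within the class \eqref{sys}. It also covers $-\Delta u=u_x^2-u_y^2$, where $\Gamma=0$.
\item For $\Gamma(F)=(-F_2^2,\,F_1F_2-aF_2^2)$ with $|a|<1$, one can take $V=|F|+|a|F_1$.
\item Let $\R^K=\mathbb C$ and $\Gamma(F)=\overline F^2$, as for $-\Delta u=\overline{\nabla u\cdot\nabla u}$. Velocities decay to zero along the rays through the cube roots of unity. These rays positively span $\mathbb C$, so Theorem \ref{thm:wild} applies.
\end{enumerate}
Smoothness without an estimate is weaker than the decay property. The system $\Delta^mu^1=0$, $(-\Delta)^mu^2=|\nabla^mu^1|^2$ has only smooth solutions, but it has no Lyapunov norm. Under an irreducibility assumption the two notions agree (Corollary \ref{cor}). Unlike \cite{Riviere}, we do not treat arbitrary $L^2$ potentials.

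Geodesic trees enter as follows. Let $G$ be the logarithmic fundamental solution and let $s$ be small. Then $\gamma(sG)$ solves the system to leading order, on spherical average, exactly when $\gamma$ is a geodesic. Splitting the pole of $G$ makes the geodesic branch. The main work is the converse, which extracts an approximate geodesic tree from an arbitrary weak solution. For this we adapt the chains of heaviest dyadic cubes and the telescoping argument in Stolyarov's proof \cite{Stol} of Maz'ya's $\Phi$-inequalities, where spherical means play a similar role. We also use the random grids of \cite{NTV}.

Section \ref{sec:pre} contains standard estimates and a regularization of Lyapunov norms. In Section \ref{sec:atom} we approximate an integrable function by point masses on all scales, and in Section \ref{sec:main} we deduce the main estimate. Section \ref{sec:tree} builds approximate solutions from trees. Sections \ref{sec:decay}--\ref{sec:wild} prove the three general theorems, and the Appendix treats almost complex structures.

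\section{Preliminaries}\label{sec:pre}
\subsection{Linear and product estimates}
On a ball, $H^{-m}$ is the dual of $H^m_0$ with the scale invariant norm $\|\nabla^m\cdot\|_2$. We use the embeddings $H^{m-j}\subset L^{n/j,2}$, $1\le j\le m$, and H\"older's inequality in Lorentz spaces \cite{ONeil}. If $E=E(u,r)\le1$ and $D=D(u,r)$, they give on $B_r$
\begin{equation}\label{prod}
\|\Psi_0(u)-q(u)[\nabla^mu,\nabla^mu]\|_{1}\lesssim E^2D,\qquad \|\partial^\alpha\Psi_\alpha(u)\|_{H^{-m}}\lesssim ED\quad(\alpha\ne0).
\end{equation}

Let $\PP_j$, $j\ge0$, be Littlewood--Paley projections. For $j\ge1$ the symbol is $\phi(2^{-j}\xi)$, with $\phi\ge0$ radial and supported in $\{\frac12\le|\xi|\le2\}$. For a Schwartz function $\Phi$ put $\Phi_j=\Phi(2^j\cdot)$. Define $\psi$ by $\hat\psi=\phi|\xi|^{-n}$. Then
\[
\PP_jv=\psi_j*(-\Delta)^mv\quad(j\ge1),\qquad \kappa:=\psi(0)=(2\pi)^{-n}\int\phi|\xi|^{-n}>0 .
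\]
For a distribution $f$ on a fixed ball, let $[f]$ be the infimum of $\sup_j\|\PP_jf_1\|_1+\|f_2\|_{H^{-m}(\R^n)}$ over all $f_1,f_2$ with $f=f_1+f_2$ on the ball. If $(-\Delta)^mu=f$, then
\begin{equation}\label{lin}
u=w+u',\qquad \|w\|_1+D(w)+\|\Delta^mu'\|_{C^1}\lesssim[f].
\end{equation}
Indeed, take $w=\sum_{j\ge1}\psi_j*(f_1+f_2)$. The contribution of $f_2$ lies in $H^m$. The function $\nabla^k\psi_j*f_1$ has norm $\lesssim2^{j(k-n)}[f]$ in $L^1$ and $\lesssim2^{jk}[f]$ in $L^\infty$, so the sum over $j$ lies in $L^{n/k,\infty}$.

\subsection{Lyapunov norms}
A tree can be perturbed by changing its starting data and lengths slightly and solving again from the root, adding the discrepancy at each vertex to the first child. Output and energy change continuously. In particular we may always assume that all $T_e>0$.

\begin{lemma}\label{lem:dual}
(1) If $|F|\le C\out(\T)$ for all trees, then there is a Lyapunov norm.

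(2) If no sequence of trees has $|F|=1$, bounded energy and output tending to $0$, then there is a $\delta$-Lyapunov norm for every $\delta>0$.
\end{lemma}
\begin{proof}
Let $V_*(p,F)=\inf\out(\T)$ and $V_L(p,F)=\inf(\en(\T)+L\out(\T))$, over trees starting from $(p,F)$. Both are positively homogeneous, by rescaling time. Both are subadditive, since two trees can be joined by an initial edge of length zero. Also $V_*\le|F|$ and $V_L\le L|F|$. Prefixing a geodesic to a tree shows that $V_*(\gamma,\gamma')$ and $V_L(\gamma,\gamma')+\int_0^t|\gamma'|^2$ are nondecreasing. In case (1) take $CV_*$. In case (2), $c_L=\inf_{|F|=1}V_L\to\infty$ as $L\to\infty$, and $V_L/c_L$ is a $c_L^{-1}$-Lyapunov norm.
\end{proof}

The next lemma allows errors in position, although $V$ may be discontinuous. We write $C_V$ for constants that may depend on $V$.

\begin{lemma}\label{lem:lip}
Let $V$ be a $\delta$-Lyapunov norm, $\delta\le1$. There is a function $W$ with $|F|\le W(p,F)\le C_V|F|$ and the following property. If $|F|\le C_V^{-1}$ and $F=\sum_iF_i+\kappa\Gamma_p(F)+g$, then for all points $p_i$,
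\[
W(p,F)\le\sum_iW(p_i,F_i)+4\kappa\delta|F|^2+C_V\Big(|g|+|F|^3+\sum_i|F_i|\,|p_i-p-\kappa F|\Big).
\]
\end{lemma}
\begin{proof}
We translate the unit balls of $V$, as in Zermelo navigation. For $|z|\le1/(2\Lambda)$ the function $w\mapsto w-V(p+z,F-wz)$ has slope at least $\frac12$. Its zero $W_z(p,F)$ is positively homogeneous and subadditive in $F$, and lies between $\frac23|F|$ and $2\Lambda|F|$. For a small $\eta\le1/(4\Lambda)$ put
\[
W(p,F)=\sup_{|z|\le\eta}(1-|z|/\eta)\,W_z(p,F)\ \ge V(p,F).
\]
This is subadditive in $F$. Varying $p$ and $z$ with $p+z$ fixed gives $|W(p,F)-W(p',F)|\le C_V|p-p'||F|$. Hence it is enough to show, for $p'=p+\kappa F$ and $F'=F-\kappa\Gamma_p(F)$, that
\begin{equation}\label{onestep}
W(p,F)\le W(p',F')+4\kappa\delta|F|^2+C_V|F|^3 .
\end{equation}
Fix $|z|\leq\eta$, let $w=W_z(p,F)$, and let $\gamma$ be the geodesic starting from $(p+z,F-wz)$. With constants independent of $\eta$,
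\[
z':=\gamma(\kappa)-p'=(1-\kappa w)z+O(|F|^2),\qquad \gamma'(\kappa)=F'-wz'+O(|z||F|^2+|F|^3).
\]
Since $V(\gamma(\kappa),\gamma'(\kappa))\ge w-2\kappa\delta|F|^2$, we get
$W_{z'}(p',F')\ge w-4\kappa\delta|F|^2-O(|z||F|^2+|F|^3)$. Therefore
\[
W(p',F')\ge\Big(1-\frac{|z|}\eta\Big)w+\frac{\kappa w^2|z|}\eta-4\kappa\delta|F|^2-O(|z||F|^2)-O(|F|^3/\eta).
\]
This holds also when $|z'|>\eta$, because $W\ge0$. For small $\eta$ the second term absorbs the fourth, and \eqref{onestep} follows.
\end{proof}

\section{Approximation by point masses}\label{sec:atom}
Let $\omega_i\in\{0,1\}^n$, $i\in\Z$, be independent and uniformly distributed. Let $\D_j$ be the grid of dyadic cubes of side $2^{-j}$, translated by $\sum_{i>j}2^{-i}\omega_i$. Given $\D_j$ and the finer grids, the position of a cube of $\D_j$ inside its $k$-th ancestor is uniformly distributed. We write $\EE$ for expectation, $\ell(Q)$ for side length, $Q+z$ for $Q+\ell(Q)z$, and $\langle z\rangle=1+|z|$.

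Fix $f\in L^1(\R^n,\R^K)$ and $\mu>0$, and put $F_Q=\int_Qf$. A child $R$ of $Q$ with largest $|F_R|$, selected by a fixed rule, is called \emph{heavy}. The other children are \emph{light}. The chain of heavy descendants of $Q$ shrinks to a point $x_Q\in\overline Q$. With $\chi(t)=\min(t,\sqrt{\mu t})$, set
\[
\beta_Q=\sum_{R\subsetneq Q\ \rm light}\frac{\ell(R)}{\ell(Q)}|F_R|,\qquad
b_Q=\sum_{R\subsetneq Q\ \rm light}\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{1/2}\chi(|F_R|).
\]
Termwise comparison gives $\min(\mu,\beta_Q)\le b_Q$. Telescoping the sums $\sum_R\varphi(x_R)F_R$ over the generations of $Q$ gives
\begin{equation}\label{beta}
\Big|\int_Q\varphi f-\varphi(x_Q)F_Q\Big|\lesssim\ell(Q)\|\nabla\varphi\|_\infty\,\beta_Q .
\end{equation}

\begin{lemma}\label{lem:bell}
In every grid, $\sum_Q\min(\mu,|F_Q|+b_Q)\,b_Q\lesssim\mu\|f\|_1$.
\end{lemma}
\begin{proof}
The function $\Theta(t)=\mu^2(\sqrt{1+t/\mu}-1)$ is increasing, concave and at most $\mu t$. For $s\ge t\ge0$,
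\[
\Theta(s)+\Theta(t)-\Theta(s+t)=\int_0^s\!\!\int_0^t|\Theta''(x+y)|\,dy\,dx\gtrsim\min(\mu,s)\chi(t).
\]
Let $t_1\ge t_2\ge\cdots$ be the numbers $|F_R|$ in the $k$-th generation of $Q$, and let $J_k=\sum_{i\ge2}\chi(t_i)$. Adding the $t_i$ one at a time, we find
\[
I_k(Q):=\sum_i\Theta(t_i)-\Theta(|F_Q|)\gtrsim\sum_{i\ge2}\min(\mu,t_1+\dots+t_i)\chi(t_i)\gtrsim\min(\mu,t_1+J_k)J_k .
\]
Moreover $\min(\mu,|F_Q|)\le t_1+J_k$. Since $t_1$ is attained by a heavy cube, $b_Q\le\sum_k2^{-k/2}J_k\lesssim\max_k2^{-k/4}J_k$. Using the maximizing $k$, we obtain
\[
\min(\mu,|F_Q|+b_Q)\,b_Q\lesssim\sum_k2^{-k/4}I_k(Q).
\]
Finally $\sum_QI_k(Q)\le k\mu\|f\|_1$, by telescoping.
\end{proof}

A \emph{bump} for $Q$ is a function $\varphi\in C_c^\infty(5Q)$ with $\ell(Q)^k|\nabla^k\varphi|\le1$ for $k\le n+1$. Some bump equals a dimensional constant $c_0>0$ on $\overline Q$. Assume that
\begin{equation}\label{bump}
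\Big|\int\varphi f\Big|\le C_1\mu\quad\text{for all bumps of all cubes of side at most }1 .
\end{equation}
Call $Q$ \emph{big} if $|F_Q|>2C_1\mu/c_0$. Put $A_Q=0$ if $Q$ is big, and $A_Q=F_Q$ otherwise. For $Q\in\D_j$, $j\geq0$, let
\[
a_Q=|A_Q|,\qquad y_Q=\sup_{\varphi\ \mathrm{bump\ for}\ Q}\Big|\int\varphi f-\sum_{Q'\in\D_j}\varphi(x_{Q'})A_{Q'}\Big|+\mu\mathbf 1_{Q\ \rm big}.
\]
Both numbers are $\lesssim\mu$.

\begin{lemma}\label{lem:atom}
Under \eqref{bump}, for every $z\in\Z^n$,
\[
\EE\sum_{\ell(Q)\le1}\Big(y_Q^2+a_{Q+z}\big(y_Q+b_Q+\mathbf 1_{z\ne0}\,a_Q\big)\Big)\lesssim\langle z\rangle^{n+2}\mu\|f\|_1 .
\]
\end{lemma}
\begin{proof}
The summand for $Q\in\D_j$ is determined by $\D_j$ and the finer grids. Choose $2^k\simeq\langle z\rangle$ so that, with conditional probability at least $\frac12$, the $k$-th ancestor $P$ of $Q$ contains $9Q$ and $Q+z$. It suffices to estimate the summand on this event.

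Let $Q_*\in\D_j$ lie on the heavy chain of $P$. Every $Q'\in\D_j$ in $P$ has $\beta_{Q'}\le2^k\beta_P$ and $b_{Q'}\le2^kb_P$. By additivity of $F$,
\[
|F_{Q'}|\le2^k\beta_P\quad(Q'\ne Q_*),\qquad |F_{Q_*}|\le|F_P|+2^k\beta_P .
\]
If $Q_*\subset5Q$ is big, test $f$ with a bump equal to $c_0$ on $\overline{Q_*}$. Then \eqref{beta} and \eqref{bump} give $|F_{Q_*}|\lesssim2^k\beta_P$ as well. Hence in all cases $y_Q\lesssim\min(\mu,2^k\beta_P)\le2^k\min(\mu,b_P)$. The same bound holds for $a_{Q'}$ when $Q'\ne Q_*$. So the summand is $\lesssim4^k\min(\mu,|F_P|+b_P)b_P$. Each $P$ arises from at most $2^{kn}$ cubes $Q$, and Lemma \ref{lem:bell} applies.
\end{proof}

\section{The main estimate for the nonlinearity}\label{sec:main}
Put $R_0=n+2$. In this section the constants in $\lesssim$ depend only on the system.

\begin{proposition}\label{prop:main}
Let $V$ be a $\delta$-Lyapunov norm, $0\le\delta\le1$. There is $\eps_1>0$, depending on $V$, with the following property. Let $0<\mu\le\eps\le\eps_1$ and $\delta\eps^2\le\eps_1\mu$. Suppose that $\N(u)=\tau+h$ in $B_{2R_0}$ and
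\[
E(u,2R_0)\le\eps,\qquad D(u,2R_0)+\|h\|_{H^{-m}}\le\mu,\qquad\|\tau\|_1\le\eps\mu .
\]
Then $[\Psi(u)]\lesssim C_V\eps\mu+\delta\eps^2$ on $B_1$.
\end{proposition}

\begin{proof}
\textbf{Step One: frequency decomposition.}
Let $p$ be the mean of $u$ and $v=\zeta(u-p)$, where $\zeta\in C_c^\infty(B_{2R_0})$ equals $1$ on $B_{R_0}$. Put $v_j=\PP_jv$ and $U_j=p+\sum_{i<j}v_i$. Then
\[
\|v\|_{H^m}\lesssim\eps,\qquad\|v_j\|_\infty+2^{-j}\|\nabla U_j\|_\infty\lesssim\mu .
\]
The commutator $[\Delta^m,\zeta](u-p)$ has $H^{-m}$ norm $\lesssim\|u-p\|_{H^{m-1}}\lesssim\mu$. So \eqref{prod} gives
\begin{equation}\label{fh}
(-\Delta)^mv=f+h',\qquad\|f\|_1\lesssim\eps,\qquad\|h'\|_{H^{-m}}\lesssim\mu ,
\end{equation}
where on $B_{R_0}$ the function $f$ differs from $N=q(p+v)[\nabla^mv,\nabla^mv]$ by $O(\eps\mu)$ in $L^1$. It suffices to bound $[f]$ on $B_1$.

Let $\tilde v_j=\sum_{|i-j|\le5}v_i$ and $q^j=\sum_{i<j-5}\PP_i(q(p+v))$, and put
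\[
\sigma_j=q(U_j)[\nabla^mv_j,\nabla^m\tilde v_j],\qquad\Xi=2\sum_{j\ge6}q^j[\nabla^mv_j,\nabla^mU_{j-5}].
\]
The sequences $2^{jm}\|q(p+v)-q^j\|_2$, $2^{jm}\|q(p+v)-q(U_j)\|_2$ and $\|\nabla^mv_j\|_2$, $j\geq6$, have $\ell^2$ norm $\lesssim\eps$. Also $|\nabla^m\tilde v_j|+|\nabla^mU_{j-5}|\lesssim2^{jm}\mu$. Hence
\[
\Big\|N-\sum_{j\ge0}\sigma_j-\Xi\Big\|_1\lesssim\eps^2\mu .
\]
Since $\|N\|_1+\sum\|\sigma_j\|_1\lesssim\eps^2$, we have $\|\Xi\|_1\lesssim\eps^2$. The $j$-th term of $\Xi$ has frequency $\simeq2^j$, so $\|\Xi\|_{H^{-m}}\lesssim\eps\mu$. Thus we may replace $f,h'$ by $f-\Xi,h'+\Xi$, keeping \eqref{fh}. The terms $\sigma_j$ with $j<6$ are $O(\mu^2)$ pointwise. Therefore
\begin{equation}\label{fsigma}
\Big\|f-\sum_{j\ge6}\sigma_j\Big\|_{L^1(B_{R_0})}\lesssim\eps\mu .
\end{equation}
For a bump $\varphi$ of a cube of side $\ell\le1$ we have $\|\varphi\|_{H^m}\lesssim1$ and $|\int v_i\Delta^m\varphi|\lesssim\mu\min((2^i\ell)^n,(2^i\ell)^{-1})$. So $f$ satisfies \eqref{bump}, and we use the notation of Section \ref{sec:atom}.

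\medskip\noindent\textbf{Step Two: reduction to point masses.}
From now on all cubes belong to $\bigcup_{j\ge6}\D_j$. For a nonnegative family $(e_Q)$ put $e_Q^*=\sum_z\langle z\rangle^{-2n-3}e_{Q+z}$, and let $a_Q^\circ=a_Q^*-a_Q$. Call $e$ \emph{negligible} if
\[
\EE\sum_Q\min(\mu,e_Q)e_Q\lesssim\eps\mu,\qquad\EE\sum_Qa_{Q+z}e_Q\lesssim\langle z\rangle^{n+2}\eps\mu\quad\text{for all }z .
\]
By Lemmas \ref{lem:bell} and \ref{lem:atom}, $b$ and $y$ are negligible, and $\EE\sum a_Qa_Q^\circ\lesssim\eps\mu$. The function $\min(\mu,t)t$ is doubling and comparable to a convex function. So negligible families are closed under sums and under $e\mapsto e^*$. If $e,e'$ are negligible and $e'\lesssim\mu$, then
\begin{equation}\label{negl}
\EE\sum_Q(a_Q^*+e_Q')e_Q\lesssim\eps\mu .
\end{equation}

Let $\Phi$ be a Schwartz function with spectrum in an annulus. Cutting $\Phi_j(x-\cdot)$ into bumps gives
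\[
\Big|\Phi_j*f(x)-\sum_{Q'\in\D_j}A_{Q'}\Phi_j(x-x_{Q'})\Big|\lesssim y_Q^*\qquad(x\in\overline Q,\ Q\in\D_j).
\]
The Plancherel--P\'olya inequality gives $\sum_j\sum_{Q\in\D_j}\sup_{\overline Q}|\Phi_j*w|^2\lesssim\|w\|^2_{H^{-m}}$. Taking $\Phi=\psi$ and $x=x_Q$, we get $a_Q^2\lesssim|\psi_j*f(x_Q)|^2+a_Q(a_Q^\circ+y_Q^*)$. As $\|f\|_{H^{-m}}\lesssim\eps$, this yields
\begin{equation}\label{a2}
\EE\sum_Qa_Q^2\lesssim\eps^2 .
\end{equation}
Consequently a family is negligible if $\EE\sum e_Q^2\lesssim\mu^2$. It is also negligible if $\EE\sum e_Q\lesssim\eps$. Including the contribution of $h'$, we obtain a negligible family $e\lesssim\mu$ with
\begin{equation}\label{approx}
\Big|\Phi_j*(-\Delta)^mv(x)-\sum_{Q'\in\D_j}A_{Q'}\Phi_j(x-x_{Q'})\Big|\le e_Q\qquad(x\in\overline Q,\ Q\in\D_j)
\end{equation}
for $\Phi=\psi,\nabla\psi,\nabla^m\psi,\nabla^m\tilde\psi$. Here $\tilde\psi$ has Fourier transform $\sum_{|i|\le5}\phi(2^{-i}\xi)|\xi|^{-n}$.

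For $Q\in\D_j$ define
\[
p_Q=U_j(x_Q),\qquad s_Q(x)=2^{jn}\sum_{\beta,\gamma}q_{\beta\gamma}(p_Q)(A_Q,A_Q)\,(\partial^\beta\psi\,\partial^\gamma\tilde\psi)(2^j(x-x_Q)).
\]
By Plancherel's theorem and \eqref{Gamma},
\begin{equation}\label{mean}
\int s_Q=\kappa\,\Gamma_{p_Q}(A_Q).
\end{equation}
Inserting \eqref{approx} into $\sigma_j$, and using $|U_j(x)-p_Q|\lesssim2^j\mu|x-x_Q|$, we find
\[
\sum_{j\ge6}\Big\|\sigma_j-\sum_{Q\in\D_j}s_Q\Big\|_1\lesssim\sum_Q\big((a_Q^*+e_Q)e_Q+a_Qa_Q^\circ+\mu a_Q^2\big).
\]
With \eqref{fsigma} this gives
\begin{equation}\label{fg}
f=\sum_Qs_Q+g,\qquad\EE\|g\|_{L^1(B_{R_0})}\lesssim\eps\mu .
\end{equation}

\noindent\textbf{Step Three: the tree.}
Let $\Omega\subset B_{R_0}$ be the union of the cubes of $\D_6$ that meet $B_2$. There are boundedly many of them, so we may assume $e_Q\ge\mu$ on these cubes. For $Q\subset\Omega$ put
\[
Y_Q=\sum_{R\subset Q}\int s_R,\qquad X_Q=Y_Q+\int_Qg .
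\]
The pairs $(p_Q,X_Q)$ will be the positions and velocities of an approximate geodesic tree. By \eqref{mean},
\begin{equation}\label{kirch}
X_Q=\sum_{R\ \text{child of}\ Q}X_R+\kappa\Gamma_{p_Q}(A_Q).
\end{equation}
Let $S_i=\sum_{R\in\D_i}|s_R|$. For $Q\in\D_j$, \eqref{fg} gives $|X_Q-F_Q|\le t_Q:=t_Q'+t_Q''$, where
\[
t_Q'=\sum_{\ell(R)\le\ell(Q)}\Big|\int_Qs_R-\mathbf 1_{R\subset Q}\int s_R\Big|,\qquad t_Q''=\sum_{i<j}\int_QS_i .
\]
Given the grid of $R$ and the finer grids, the expected mass of $|s_R|$ outside the $k$-th ancestor of $R$ is $\lesssim2^{-k}a_R^2$. Hence $\EE\sum t_Q'\lesssim\eps^2$. Next,
\[
\sum_{Q\in\D_j}\Big(\int_QS_i\Big)^2\le2^{-jn}\|S_i\|_2^2\lesssim2^{(i-j)n}\mu^2\sum_{R\in\D_i}a_R^2 ,
\]
so $\EE\sum(t_Q'')^2\lesssim\mu^2\eps^2$. Thus $t$ is negligible.

The family $t_Q^\uparrow=\sum_{R\subsetneq Q}\frac{\ell(R)}{\ell(Q)}t_R$ is negligible too. Indeed $\sum(t')^\uparrow_Q\le\sum t'_Q$, while
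$(t'')^\uparrow_Q=t_Q''+\sum_{k\ge0}2^{-k}\int_QS_{j+k}$, and the last term has expected sum $\lesssim\eps^2$. It follows that
\[
d_Q=\min(\mu,|X_Q-A_Q|)\le t_Q+y_Q,\qquad l_Q=\sum_{R\subsetneq Q\ \rm light}\frac{\ell(R)}{\ell(Q)}\min(\mu,|X_R|)\le b_Q+t_Q^\uparrow
\]
are negligible. We set them equal to zero outside $\Omega$. By \eqref{negl}, \eqref{a2} and \eqref{fg}, we can now fix one grid for which $\sum a_Q^2\lesssim\eps^2$ and
\begin{equation}\label{total}
\|g\|_{L^1(\Omega)}+\sum_Q\Big((a_Q^*+e_Q+d_Q)(e_Q+d_Q+l_Q)+a_Qa_Q^\circ+\mu a_Q^2\Big)\lesssim\eps\mu .
\end{equation}

\noindent\textbf{Step Four: monotonicity along the tree.}
We claim that
\begin{equation}\label{level}
\sum_{Q\in\D_j,\ Q\subset\Omega}|X_Q|\lesssim C_V\eps\mu+\delta\eps^2\qquad\text{for all }j\ge6 .
\end{equation}
This is true for large $j$, because $\sum_{Q\in\D_j}|Y_Q|\to0$. We argue by downward induction. If $\eps_1$ is small, the induction hypothesis implies $|X_R|\le\mu$ on all levels finer than $j$. This is all that we use from it.

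Let $Q\subset\Omega$ have level $i\ge j$. By \eqref{kirch}, $|X_Q|\lesssim\mu$, so $|X_Q-A_Q|\lesssim d_Q$. For a child $R$ of $Q$ put $z_R=p_R-p_Q-\kappa X_Q$. Lemma \ref{lem:lip} and \eqref{kirch} give
\begin{equation}\label{node}
W(p_Q,X_Q)-\sum_RW(p_R,X_R)\lesssim\delta a_Q^2+C_V\Big((a_Q+d_Q)d_Q+\mu a_Q^2+\sum_R|X_R||z_R|\Big).
\end{equation}
If $R$ is heavy, then $x_R=x_Q$ and $p_R-p_Q=v_i(x_Q)$. By \eqref{approx} this equals $\kappa A_Q+O(a_Q^\circ+e_Q)$. Using \eqref{kirch} to bound $X_R$, we get
\[
|X_R||z_R|\lesssim(a_Q+d_Q+l_Q)(a_Q^\circ+e_Q+d_Q).
\]
If $R$ is light, then \eqref{approx} gives
\[
|z_R|\lesssim|X_Q|+\sup_{\overline Q}\big(|v_i|+2^{-i}|\nabla U_i|\big)\lesssim\sum_{P\supsetneq R}\frac{\ell(R)}{\ell(P)}(a_P^*+e_P+d_P).
\]
Here the frequencies below level $6$ are absorbed by $e_P\ge\mu$ for $P\in\D_6$. Hence the total contribution of all light cubes is $\lesssim\sum_P(a_P^*+e_P+d_P)l_P$.

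Now sum \eqref{node} over all $Q\subset\Omega$ with levels in $[j,J)$, and let $J\to\infty$. The remaining terms of level $J$ total at most $C_V\|g\|_{L^1(\Omega)}+o(1)$. By \eqref{total} we obtain \eqref{level}, with a constant independent of $j$.

\medskip\noindent\textbf{Step Five: conclusion.}
The bound \eqref{level} holds also for $Y_Q$. On each level, $\sum_{Q\in\D_i}a_Q^2\lesssim\mu\|f\|_1\lesssim\eps\mu$. If $Q\not\subset\Omega$, then $\|s_Q\|_{L^1(B_1)}\lesssim\ell(Q)a_Q^2$. So these cubes, together with $g$, contribute $O(\eps\mu)$ to $f$ in $L^1(B_1)$.

It remains to bound $\PP_j\sum_{Q\subset\Omega}s_Q$ in $L^1$. By the spectral support of $s_Q$, only the levels $i\ge j_0=\max(6,j-8)$ contribute. Replacing $s_Q$ by the point mass $\delta_{x_Q}\int s_Q$ costs $O(2^{j-i}a_Q^2)$, hence $O(\eps\mu)$ in total. Let $\hat R$ denote the parent of $R$. Summation by parts writes the sum of these point masses as
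\[
\sum_{Q\in\D_{j_0}}Y_Q\,\delta_{x_Q}+\sum_{i>j_0}\sum_{R\in\D_i}Y_R\,(\delta_{x_R}-\delta_{x_{\hat R}}),
\]
with all cubes in $\Omega$. Since $\|\PP_j(\delta_{x_R}-\delta_{x_{\hat R}})\|_1\lesssim2^{j-i}$, the proposition follows from \eqref{level}.
\end{proof}

\section{Approximate solutions modelled on geodesic trees}\label{sec:tree}
The fundamental solution of $(-\Delta)^m$ is $G=c_n\log(1/|x|)$, with $c_n=(2\pi)^{-n}|S^{n-1}|$. Fix a smooth nondecreasing $\vartheta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $H(x)=c_n\int_{-\infty}^{\log(1/|x|)}\vartheta$. Then
\[
(-\Delta)^mH=\delta_0-\rho,\qquad\rho\in C_c^\infty(B_{1/2}\setminus\overline B_{1/8}),\qquad\int\rho=1 .
\]
Write $\rho_r=r^{-n}\rho(\cdot/r)$. In the next lemma, $O(\cdot)$ and $o(\cdot)$ may depend on the tree, while $C$ does not.

\begin{lemma}\label{lem:plant}
Let $\T$ start from $(p,F)$ and have all $T_e>0$. There are $w_s\in C_c^\infty(B_{1/2},\R^K)$ such that, as $s\to0$:
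\begin{enumerate}
\item $\|w_s\|_2+D(w_s,1)=O(s)$ and $\|\nabla^mw_s\|_2^2\le s(C\en(\T)+o(1))$.
\item $s^{-1}\nabla w_s\to F\nabla G$ locally uniformly in $B_{1/8}\setminus\{0\}$, and every point of every $\gamma_e$ is a limit of values of $p+w_s$.
\item $\|\N(p+w_s)+sF\rho\|_1\le s(\|\rho\|_1\out(\T)+o(1))$.
\item Let $U$ range over a bounded subset of $W^{n-1,\infty}$. Then, as $r,s\to0$,
\[
\big\|\N(U+w_s(\cdot/r))-\N(U)+sF\rho_r\big\|_1\le s\Big(\|\rho\|_1\out(\T)+C\en(\T)\sup_{B_{r/2}}|U-p|+o(1)\Big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We first compute a spherical mean. Let $\beta,\gamma\ne0$ and $|\beta|+|\gamma|=n$. Apply Plancherel's theorem to the derivatives of $H-H(\cdot/r)$, and compare the coefficients of $\log(1/r)$ as $r\to0$. This gives
\[
\int_{S^{n-1}}\partial^\beta G\,\partial^\gamma G=(2\pi)^{-n}\int_{S^{n-1}}(i\xi)^\beta(-i\xi)^\gamma\,d\xi .
\]
So a bilinear operator of this type, with symbol $b(\xi,\xi')$, has spherical integral on $(G,G)$ equal to $c_n$ times the mean of $b(\xi,-\xi)$. Divergence terms give zero. The operator $\mathcal B(G)=\frac12(-\Delta)^m(G^2)-G(-\Delta)^mG$ gives $-c_n$.

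Let $\Psi^{(2)}_p$ be the quadratic part of $\Psi$ with coefficients frozen at $p$. For $x\neq0$ define $Z_e$ by
\[
|x|^{-n}Z_e(t,x/|x|)=\gamma_e''(t)\mathcal B(G)-\Psi^{(2)}_{\gamma_e(t)}(\gamma_e'(t)G).
\]
Its spherical integral is $-c_n(\gamma_e''+\Gamma_{\gamma_e}(\gamma_e'))=0$. On functions of degree zero,
\[
|x|^n(-\Delta)^m=\prod_{j=0}^{m-1}\big(-\Delta_{S^{n-1}}+2j(n-2-2j)\big),
\]
which is invertible on functions of mean zero. So there is a smooth $K_e(t,x)$, of degree zero in $x$, with $(-\Delta_x)^mK_e=-|x|^{-n}Z_e$.

Assign to each edge a center $x_e$ and radii $r_e$ and $r_e'=r_e\exp(-T_e/(c_ns))$. The initial edge has $x_e=0$ and $r_e=1$. The children of $e$ have $r_{e_i}=r_e'$ and $x_{e_i}=x_e+sr_e'\nu_i$, with fixed distinct unit vectors $\nu_i$. Put
\begin{gather*}
H_e=H\Big(\frac{x-x_e}{r_e}\Big)-H\Big(\frac{x-x_e}{r_e'}\Big),\qquad\zeta_e=\vartheta\Big(\log\frac{r_e}{|x-x_e|}\Big)-\vartheta\Big(\log\frac{r_e'}{|x-x_e|}\Big),\\
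w_s=\sum_e\Big(\gamma_e(sH_e)-\gamma_e(0)+s^2\zeta_eK_e(sH_e,x-x_e)\Big).
\end{gather*}
The function $sH_e$ increases from $0$ to $T_e$ as $x$ approaches $x_e$.

Let $\lambda_e=|x-x_e|^{-1}$ on $\{r_e'/8\le|x-x_e|\le r_e\}$, and $\lambda_e=0$ elsewhere. For $1\le k\le n$,
\[
|\nabla^kw_s|\le\sum_e\big(Cs|\gamma_e'(sH_e)|+O(s^2)\big)\lambda_e^k .
\]
We have $\int\lambda_e^n=O(1/s)$. For $e\ne e'$ and $0<k<n$ we have $\int\lambda_e^k\lambda_{e'}^{n-k}=O(\log\frac1s)$. Indeed, if $e'$ descends from $e$, then $\lambda_e\le8/r_{e'}$ and the integral is $O(1)$. If $e,e'$ lie on different branches after an edge $a$, then both supports lie in $B(x_a,2r_a')$ and $|x_e-x_{e'}|\gtrsim sr_a'$. Consequently
\begin{equation}\label{quad}
\int|\nabla^kw_s||\nabla^{n-k}w_s|\le s(C\en(\T)+o(1)),\qquad0<k<n,
\end{equation}
and products of three or more derivatives of total order $n$ have integral $O(s^2)$. These bounds give (1).

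Let $\mathcal A_e=\{2r_e'\le|x-x_e|\le s^2r_e\}$. Outside $\mathcal A_e$ the integral of $\lambda_e^n$ is $O(\log\frac1s)$. On $\mathcal A_e$ we have $\zeta_e=1$, and $H_e-G(\cdot-x_e)$ is constant. There the ancestors $a$ of $e$ have $sH_a=T_a$, and all remaining edges $e'\ne e$ have $H_{e'}=O(\log\frac1s)$. Thus $p+w_s=\gamma_e(sH_e)+O(s\log\frac1s)$ on $\mathcal A_e$. This and the formula for $w_s$ give (2).

Now expand $\N(p+w_s)$. On $\mathcal A_e$, the terms of order $s^2\lambda_e^n$ cancel by the choice of $K_e$. Hence, up to an $L^1$ error $O(s^2\log\frac1s)$,
\[
\N(p+w_s)=s\sum_e\Big(\gamma_e'(T_e)\rho_{r_e'}(\cdot-x_e)-\gamma_e'(0)\rho_{r_e}(\cdot-x_e)\Big).
\]
At each interior vertex these terms cancel up to $O(s^2)$ in $L^1$. This proves (3).

For (4), expand $\Psi$ into products of derivatives of order at most $n-1$. The products containing only derivatives of $U$ differ from $\Psi(U)$ by $O(r^ns)$ in $L^1$. The mixed products are $O(rs)$ in $L^1$. In the remaining products the coefficients change by at most $C|U-p|$, and we use \eqref{quad} and (3).
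\end{proof}

\section{Decay estimates and regularity}\label{sec:decay}
\begin{theorem}\label{thm:decay}
For a system \eqref{sys} the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a Lyapunov norm;
\item the decay property holds;
\item there is $C$ such that $|F|\le C\out(\T)$ for every geodesic tree $\T$ starting from any $(p,F)$.
\end{enumerate}
If they hold, every $W^{m,2}$ weak solution of $\N(u)=0$ is smooth.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. By scaling we work on $B_{2R_0}$. Let $D=D(u,2R_0)$ and $\varrho=\|\tau\|_1+\|h\|_{H^{-m}}$. Take $\eps\le\eps_1$ and $\eps_0=\eps/2$. If $\varrho>\eps^2/2$, then \eqref{decay} is trivial with $C=1/\eps$. Otherwise apply Proposition \ref{prop:main} with $\delta=0$ and $\mu=D+\varrho/\eps$. It gives $[\Delta^mu]\le C_V(\eps D+\varrho)$ on $B_1$. By \eqref{lin} and interior estimates for $u'$,
\[
D(u,\theta)\le C_V\big((\theta+\eps)D+\varrho\big),\qquad\theta\le\tfrac12 .
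\]
Now choose $\theta$ and $\eps$ small.

$(2)\Rightarrow(3)$. By Lemma \ref{lem:plant}, $E(w_s,1)\to0$. Iterate \eqref{decay} for $p+w_s$ on $B_{1/8}$, where $\rho=0$. For every $k$ we get
\[
D(w_s,\theta^k/8)\le2^{-k}O(s)+2Cs\big(\|\rho\|_1\out(\T)+o(1)\big).
\]
By Lemma \ref{lem:plant}(2), the left side is at least $s(c|F|-o(1))$, with $c>0$ dimensional. Divide by $s$, let $s\to0$, and then let $k\to\infty$.

$(3)\Rightarrow(1)$ is Lemma \ref{lem:dual}.

If $\N(u)=0$, then iteration of \eqref{decay} on small balls and Morrey's lemma show that $u$ is locally H\"older continuous. By \cite[Proposition 7.1]{GS} (see also \cite[Theorem 5.5]{HJ}), a H\"older continuous $W^{m,2}$ solution of $\Delta^mu=\sum_{k<m}\nabla^k\cdot g_k$ with $|g_k|\le C\sum_{l=1}^m|\nabla^lu|^{(2m-k)/l}$ is smooth. Young's inequality gives this bound for our system.
\end{proof}

\section{Weak limits of approximate solutions}\label{sec:compact}
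\begin{theorem}\label{thm:compact}
If $\Gamma$ is periodic, the following are equivalent:
\begin{enumerate}
\item $\Gamma$ has a $\delta$-Lyapunov norm for every $\delta>0$;
\item the compactness property holds;
\item no sequence of geodesic trees has $|F|=1$, bounded energy and output tending to $0$.
\end{enumerate}
The implications $(3)\Rightarrow(1)\Rightarrow(2)$ do not need periodicity.
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$. Let $u_k\rightharpoonup u$ and $\N(u_k)\to0$. We may assume that the measures $|\nabla^mu_k|^2dx$ converge weakly. Fix $\delta$, a $\delta$-Lyapunov norm $V$, and $\eta\in(0,1)$ with $C_V\eta\le\delta$. Let $S$ be the finite set of atoms of the limit measure of mass at least $\eps_2$, where $\eps_2\ll(\eps_1\eta)^2$. Let $\varphi$ be a test function supported away from $S$, with $|\varphi|\le1$. Constants below may depend on $\sup\|u_k\|_{W^{m,2}}$.

Let $L$ be the mollification of $u$ at scale $r$, by a compactly supported kernel whose moments of orders $1,\dots,m$ vanish. Put $v_k=u_k-L$ and $v=u-L$. Here $o(1)$ refers to $k\to\infty$ followed by $r\to0$. Write $\varphi=\sum\varphi_i$ by a partition of unity on balls $B_r(x_i)$ with centers in a lattice of mesh $\simeq r$. Rescale each of these balls to $B_1$, and take the following norms on $B_{3R_0}$. Put $e_i=\|v_k\|_{H^m}$ and $\nu_i=\|v_k\|_{H^{m-1}}$. Then
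\[
\sum_ie_i^2\lesssim1+o(1),\qquad\max_ie_i^2\lesssim\eps_2+o(1),\qquad\sum_i\big(\nu_i^2+\|v\|_{H^m}^2+\|\Delta^mL\|_2^2\big)=o(1).
\]
The rescaled derivatives of $L$ are uniformly $o(1)$.

Let $u_{k,i}=L(x_i)+v_k$, and compare $\N(u_{k,i})$ with $\N(L+v_k)$ by expanding each $\Psi_\alpha$. There are three kinds of products.
\begin{itemize}
\item Those without derivatives of $L$ differ only in their coefficients, by $o(1)$.
\item Those with derivatives of both $L$ and $v_k$ contribute $o(1)e_i$ in $H^{-m}$.
\item Those with derivatives of $L$ only have total order at least $m+1$. Their squared $L^2$ norms are at most $o(1)\sum_j\int|\nabla^jL|^{n/j}$.
\end{itemize}
Hence $\N(u_{k,i})=\tau_i+h_i$, with $\sum_i(\|\tau_i\|_1+\|h_i\|_{H^{-m}}^2)=o(1)$. By \eqref{lin} and interior estimates,
\[
D(u_{k,i},2R_0)\lesssim\nu_i+e_i^2+\|\tau_i\|_1+\|h_i\|_{H^{-m}} .
\]
So Proposition \ref{prop:main} applies to $u_{k,i}$ with
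\[
\eps=C\big(e_i+\eta^{-1}(\nu_i+\|\tau_i\|_1^{1/2}+\|h_i\|_{H^{-m}})\big),\qquad\mu=\eta\eps .
\]
It gives $[\Psi(u_{k,i})]\lesssim\delta\eps^2$, and therefore $\sum_i|\langle\Psi(u_{k,i}),\varphi_i\rangle|\lesssim\delta+o(1)$.

On the other hand, $\langle\N(u),\varphi\rangle=\lim_k\langle\Psi(L+v_k)-\Psi(L+v),\varphi\rangle$. For fixed $r$, the products containing a derivative of $L$ are bounded in some $L^p$ with $p>1$, and they contain at most one factor $\nabla^mv_k$. By Rellich's theorem they cancel in the limit. The other products in $\Psi(L+v)$ contribute $\lesssim\sum_i\|v\|_{H^m}^2=o(1)$. The other products in $\Psi(L+v_k)$ contribute $\sum_i\langle\Psi(u_{k,i}),\varphi_i\rangle+o(1)$. Thus $|\langle\N(u),\varphi\rangle|\lesssim\delta$.

Since $\N(u)\in L^1+H^{-m}$, logarithmic cutoffs remove the restriction that $\varphi$ vanish near $S$. Letting $\delta\to0$, we obtain $\N(u)=0$.

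$(2)\Rightarrow(3)$. We produce a ``strange term'' in the sense of \cite{CM}. Suppose that trees $\T_l$ starting from $(p_l,F_l)$ violate (3). By periodicity we may assume $(p_l,F_l)\to(p,F)$, with $|F|=1$. Let $U=U(x_1)$ equal $p$ for $x_1\le0$. For small $x_1>0$ let $U$ solve the ordinary differential equation $\N(U)=0$, with initial data $(p,0,\dots,0,(-1)^mF)$. On a small cube about $0$ we have $U\in W^{n-1,\infty}$ and $\N(U)=F\Sigma$, where $\Sigma$ is the surface measure of $\{x_1=0\}$.

Add to $U$ the copies $w_s((\cdot-a)/r)$ given by $\T_l$. Here $a$ runs over a lattice of mesh $r$ in this hyperplane, and $s=r^{n-1}$. As $r\to0$, the resulting maps converge to $U$ in $L^2$, with a $W^{m,2}$ bound independent of $l$. Also $\sum_as\rho_r(\cdot-a)\to\Sigma$ in $H^{-1}$, by the trace and Poincar\'e inequalities. By Lemma \ref{lem:plant}(4), their images under $\N$ have $L^1+H^{-m}$ norm
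\[
\lesssim|F-F_l|+|p-p_l|+\out(\T_l)+o(1).
\]
A diagonal sequence contradicts (2), because $\N(U)\ne0$.

$(3)\Rightarrow(1)$ is Lemma \ref{lem:dual}.
\end{proof}

\section{Nowhere continuous solutions}\label{sec:wild}
Recall that $V_*(p,F)$ is the infimum of the outputs of trees starting from $(p,F)$.

\begin{theorem}\label{thm:wild}
Suppose that $\Gamma$ is periodic and $V_*\equiv0$. Let $\Omega=(0,1)^n$. Then every $u_0\in C^\infty(\overline\Omega,\R^K)$ is a weak $W^{m,2}$ limit of weak solutions of $\N(u)=0$ whose essential oscillation on every ball of $\Omega$ is bounded below by a positive constant.
\end{theorem}
\begin{proof}
We use an iteration in the manner of Nash. By compactness and homogeneity, from every $(p,F)$ with $F\neq0$ there starts a tree with
\[
\|\rho\|_1\out(\T)\le|F|/2,\qquad\en(\T)\le C|F| .
\]
Such a tree leaves the ball $B_{2c}(p)$, for a fixed $c>0$. Otherwise, for large $M$ and $c=1/(4M)$, the function $|\gamma'|+M(\gamma-p)\cdot\gamma'$ would be nondecreasing along its edges. This would give $|F|\le\frac32\out(\T)$, which is impossible.

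We claim that for smooth $u$ and $\eta>0$ there is a smooth $u'$ with
\[
\|\N(u')\|_1\le\tfrac12\|\N(u)\|_1+\eta,\quad\|u'-u\|_{W^{m,2}}^2\le C\|\N(u)\|_1+\eta,\quad\|u'-u\|_2\le\eta,
\]
whose oscillation exceeds $c$ on every ball of radius $\eta$ in $\Omega$.

Divide $\Omega$ into small equal cubes $\Omega_k$ on which $(u,\N(u))$ is uniformly close to a constant $(p_k,F_k)$ with $F_k\ne0$. Choose a tree as above for each $k$. Subdivide into cubes of side $r$ with centers $a$, and let $s=r^n$. The function $b=\sum_k\sum_{a\in\Omega_k}sF_k\rho_r(\cdot-a)$ is bounded, and converges weakly to $\bar\tau=\sum F_k\mathbf 1_{\Omega_k}$ as $r\to0$. Let $\bar\tau_r$ be a mollification of $\bar\tau$ at scale $r$. Then $y=G*(b-\bar\tau_r)\to0$ in $C^{n-1}(\overline\Omega)$, so
\[
\N(u+y)=\N(u)-\bar\tau_r+b+o(1).
\]
Let $u'$ be $u+y$ plus the copies $w_s((\cdot-a)/r)$ given by the chosen trees. By Lemma \ref{lem:plant}(4), these copies cancel $b$. The claim follows from that lemma, if first the cubes $\Omega_k$ and then $r$ are small enough.

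Iterate the claim with $\eta_j\to0$ rapidly. The norms $\|\N(u_j)\|_1$ decay geometrically. So $u_j$ converges in $W^{m,2}$ to a weak solution, whose norm is bounded in terms of $u_0$ and which is arbitrarily close to $u_0$ in $L^2$. Having essential oscillation greater than $c$ on finitely many given balls is an open condition in $L^2$. Hence the later $\eta_j$ can be chosen to preserve the oscillation created at each step on a finite net of balls. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor}
Let $K\ge2$. Suppose that $\Gamma$ is constant and equivariant under an irreducible subgroup of $O(K)$. Then all weak solutions are smooth if and only if $\Gamma$ has a Lyapunov norm. If it has none, the conclusion of Theorem \ref{thm:wild} holds.
\end{corollary}
\begin{proof}
Here $V_*$ is a continuous convex function of $F$ alone. Its zero set $Z$ is a closed invariant convex cone. If $Z=\{0\}$, Theorem \ref{thm:decay} applies. Otherwise take $0\ne z\in Z$, and let $\lambda$ be a linear form that is nonnegative on $Z$. The orbit of $z$ under the closure of the group has mean zero and spans $\R^K$, so $\lambda=0$. Hence $Z=\R^K$, and Theorem \ref{thm:wild} applies.
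\end{proof}

\section{Appendix: polyharmonic almost complex structures}
Following \cite{HJ}, a $W^{m,2}$ almost complex structure compatible with $g$ is weakly $m$-harmonic if it is a critical point of $\int_M|\Delta^{m/2}J|^2$, where $\Delta^{m/2}$ means $\nabla\Delta^{(m-1)/2}$ for odd $m$.

\begin{theorem}\label{thm:J}
For every $m$, a weakly $m$-harmonic almost complex structure on $(M^{2m},g)$ is smooth.
\end{theorem}
\begin{proof}
In a local orthonormal frame, $J$ is a map $u$ into the compact manifold $\{A\in\mathfrak{so}(n):A^2=-1\}$. Extend the tangent projection of this manifold to a smooth, compactly supported field $\Pi$ of symmetric operators on $\mathfrak{so}(n)$. Use normal coordinates and rescale a ball of radius $r$ to $B_1$. The Euler--Lagrange equation becomes
\begin{equation}\label{EL}
\int\nabla^mu\cdot\nabla^m(\Pi(u)\varphi)=\langle\tau+h,\varphi\rangle,\qquad\|\tau\|_1+\|h\|_{H^{-m}}\lesssim r .
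\end{equation}
Here $\tau$ and $h$ collect the terms caused by the metric and the connection.

Differentiating $(1-\Pi(u))\nabla u=0$ shows that $Y=(1-\Pi(u))\nabla^mu$ is a sum of products of at least two derivatives. Add $\int Y\cdot\nabla^m\varphi$ to both sides of \eqref{EL}, integrate it by parts once on the right, and use the Leibniz rule on the left. We obtain a system of the form \eqref{sys}, whose quadratic term with $\alpha=0$ is $-\sum d\Pi(X)X$. The sum is over the components $X$ of $\nabla^mu$.

For tangent vectors $X$ we have $\Pi\,d\Pi(X)X=0$. So $-d\Pi(X)X$ and $[\Pi,d\Pi(X)]X$ differ by terms with a factor $Y$, and these are at least cubic. Thus $\N(u)=\tau+h$ for a system with
\[
\Gamma_p(F)=[\Pi(p),d\Pi_p(F)]F .
\]
A commutator of symmetric operators is antisymmetric, so $|F|$ is a Lyapunov norm. By Theorem \ref{thm:decay}, $D(u,\theta r)\le\frac12D(u,r)+Cr$ for small $r$, locally uniformly in the center. Hence $J$ is H\"older continuous. By \cite[Theorem 7.1]{HJ}, a H\"older continuous weakly $m$-harmonic almost complex structure is smooth.
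\end{proof}

\end{document}
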